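\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\e}{\mathtt e_1}
\newcommand{\n}{\mathtt n}
\newcommand{\cc}{\mathbf c}
\newcommand{\w}{\mathsf w}
\newcommand{\OO}{\mathcal O}

\title[Entire solutions for arbitrary power couplings]{Non-radial entire solutions to a competitive Schr\"odinger system: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
\[
-\Delta u_1+u_1=u_1^{\pp}-\Lambda u_1^{a_1}u_2^{a_2},\qquad
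-\Delta u_2+u_2=u_2^{\pp}-\Lambda u_1^{b_1}u_2^{b_2}\qquad\text{in }\R^N,
\]
for any $N\ge2$, any subcritical $\pp>1$ and any positive coupling exponents. We prove that positive segregated multi-peak solutions exist for large $\Lambda$ if and only if $a_1,b_2\ge1$. In that case the number of non-congruent non-radial ones tends to infinity with $\Lambda$. If moreover $1\le\max\{a_2,b_1\}<2$, as for the Lotka--Volterra coupling, there are infinitely many for every fixed $\Lambda>0$.
\end{abstract}

\maketitle

\section{Introduction}

We look for positive solutions $u_1,u_2\in H^1(\R^N)\cap C^2(\R^N)$ of
\begin{equation}\label{sys}
\left\{\begin{aligned}
&-\Delta u_1+u_1=u_1^{\pp}-\Lambda u_1^{a_1}u_2^{a_2}&&\text{in }\R^N,\\
&-\Delta u_2+u_2=u_2^{\pp}-\Lambda u_1^{b_1}u_2^{b_2}&&\text{in }\R^N.
\end{aligned}\right.
\end{equation}
Throughout the paper
\begin{equation}\label{standing}
N\ge2,\qquad \pp>1,\qquad (N-2)\pp<N+2,\qquad a_1,a_2,b_1,b_2>0,\qquad\Lambda>0.
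\end{equation}

The best understood case is the Bose--Einstein system, where $\pp=3$, $a_1=b_2=1$ and $a_2=b_1=2$. It is variational and symmetric in the two components. Wei and Weth \cite{WW} found infinitely many non-radial positive solutions to it for $N=2,3$ and $\Lambda\ge1$ by minimizing the energy in symmetry classes. Multi-peak solutions of cubic systems were built by Lin and Wei \cite{LW} for unequal frequencies and weak coupling, and by many authors in the presence of external potentials, see \cite{HLWW,LWW} and their references.

For general exponents there is no energy functional. In bounded domains, degree theory was used by Dancer and Du \cite{DD} for the Lotka--Volterra coupling $a_i=b_i=1$, and by Clapp and Szulkin \cite{CS} for power couplings. For Lotka--Volterra couplings we also mention the one-dimensional and radial solutions of Li and Terracini \cite{LT}, and the construction of Guo, Pistoia and Wen \cite{GPW} for critical growth and weak competition.

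The closest work to ours is by Esposito, Figueroa, Pistoia and Vaira \cite{EFPV}. They start from the configurations of peaks used by Musso, Pacard and Wei \cite{MPW} for sign-changing solutions of the scalar equation, and they assume
\begin{equation}\label{old}
\pp\ge2,\qquad \min\{a_1,a_2,b_1,b_2\}>1,\qquad \max\{a_2,b_1\}<1+\min\{a_1,a_2,b_1,b_2\}.
\end{equation}
Each member of an infinite family of configurations then gives a non-radial positive solution of \eqref{sys}, once $\Lambda$ exceeds a threshold which depends on the configuration. Condition \eqref{old} forces $N\le5$, and it excludes the Lotka--Volterra coupling and all the variational ones. A variant for $\pp>\frac32$ is indicated in \cite[Remark 1.4]{EFPV}, and the couplings outside \eqref{old} are proposed as a problem in \cite[Remark 1.3]{EFPV}. This leaves two questions.

\medskip\noindent
\textbf{(A)} \emph{For which exponents does \eqref{sys} have non-radial positive multi-peak solutions when $\Lambda$ is large?}

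\smallskip\noindent
\textbf{(B)} \emph{Can a non-variational system \eqref{sys} have infinitely many of them for a single value of $\Lambda$?}

\medskip
Let $U\in H^1(\R^N)$ be the positive radial solution of $-\Delta U+U=U^\pp$, and write $U_p=U(\cdot-p)$. We call $(u_1,u_2)$ an \emph{$\varepsilon$-multi-peak} pair if there are disjoint, finite, non-empty sets $\Pi_1,\Pi_2\subset\R^N$ such that the points of $\Pi_1\cup\Pi_2$ are at least $1/\varepsilon$ apart and
\[
\Big\|u_i-\sum_{p\in\Pi_i}U_p\Big\|_\infty\le\varepsilon,\qquad i=1,2.
\]
Two solutions are \emph{congruent} if they differ by an isometry of $\R^N$ and possibly by the order of the components. Our first result settles (A).

\begin{thm}\label{main}
Assume \eqref{standing} and let $\varepsilon>0$ be small.
\begin{itemize}
\item[(i)] Let $a_1,b_2\ge1$. For every $n\in\mathbb N$ there is $\Lambda_0$ such that, for all $\Lambda>\Lambda_0$, system \eqref{sys} has $n$ pairwise non-congruent positive $\varepsilon$-multi-peak solutions, none of whose components is radial about any point.
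\item[(ii)] If $\min\{a_1,b_2\}<1$ and $\Lambda$ is large, then \eqref{sys} has no positive $\varepsilon$-multi-peak solution.
\end{itemize}
\end{thm}

The second result answers (B), and it does not need strong competition.

\begin{thm}\label{main2}
Assume \eqref{standing}, $a_1,b_2\ge1$ and $1\le\max\{a_2,b_1\}<2$. For every $\Lambda>0$ and every small $\varepsilon>0$, system \eqref{sys} has infinitely many pairwise non-congruent positive $\varepsilon$-multi-peak solutions, none of whose components is radial about any point. In particular this holds for $a_1=a_2=b_1=b_2=1$.
\end{thm}

In \cite{EFPV}, condition \eqref{old} makes the coupling a small perturbation. In general it is not small, because a sharp interface may form between peaks of different components. We therefore never linearize the system. We read each equation as a scalar one with a non-negative potential, namely $\Lambda u_1^{a_1-1}u_2^{a_2}$ or $\Lambda u_1^{b_1}u_2^{b_2-1}$. The Ljapunov--Schmidt reduction is carried out uniformly over all potentials which are small near the peaks, however large they are elsewhere. Smallness near the peaks is imposed by a truncation, in the spirit of the penalization of \cite{dPF}, and is verified afterwards. Interfaces are located by explicit barriers and the sliding method \cite{BN}. This gives the \emph{sign} of the forces on the boundary of a box of parameters, which is enough for a Poincar\'e--Miranda argument.

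\begin{rem}
We use two configurations, and neither is new. The \emph{star} has one component at the centre of a regular polygon and the other at its vertices, as in \cite{LW}. The \emph{wheel} is the configuration of \cite{MPW,EFPV} with a single peak inside each outer edge. As in \cite{MPW}, we let its number of peaks diverge. We do not recover the solutions of \cite{EFPV} with several peaks inside each edge.
\end{rem}

\begin{rem}
For the Bose--Einstein system, existence and multiplicity of non-radial solutions are due to \cite{WW}, and Theorem \ref{main} only adds the multi-peak shape. Part (ii) is an elementary instance of the dead core phenomenon for sublinear couplings, studied in \cite{GZ,TVY}. It is included to show that the range in (i) is optimal.
\end{rem}

\begin{rem}
We do not know whether the number of solutions is infinite, for fixed large $\Lambda$, in the whole range of Theorem \ref{main}(i).
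\end{rem}

Section \ref{s2} describes the configurations. Section \ref{s3} contains the reduction, and Section \ref{s4} the estimates for the forces. The theorems are proved in Section \ref{s5}. A lower bound for supersolutions in convex sets is deferred to the Appendix.

\section{The ansatz}\label{s2}

The letters $C,c,\delta$ denote positive constants which may change from line to line. Unless otherwise stated they depend only on $N$ and on the exponents. We write $B_r=B(0,r)$ and $\qq=\min\{\pp-1,1\}$.

We use the following classical facts \cite{GNN,Kw,NT}. The bounded solutions of $-\Delta\Phi+\Phi=\pp U^{\pp-1}\Phi$ are the linear combinations of $\partial_1U,\dots,\partial_NU$. Moreover $U'(t)<0$ for $t>0$, and
\begin{equation}\label{asy}
U(t)=c_Nt^{-\frac{N-1}2}e^{-t}\big(1+\OO(t^{-1})\big),\qquad U'(t)/U(t)\to-1\qquad\text{as }t\to\infty,
\end{equation}
with $c_N>0$. Consequently
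\begin{equation}\label{elem}
|\nabla U|+|\Delta U|\le CU,\qquad U(x)U(y)\le CU(x+y),\qquad U(t+t')\le Ce^{-t'}U(t)\quad(t,t'\ge0).
\end{equation}
Let $G$ be the decaying fundamental solution of $-\Delta+1$. Both $G$ and $|\nabla G|$ are locally integrable and comparable with $U$ outside $B_1$, and $e^tG(t)$ is decreasing. Hence
\begin{equation}\label{conv}
(G+|\nabla G|)*U\le C(1+|x|)^Ne^{-|x|},\qquad G*e^{-\lambda|\cdot|}\le C_\lambda U\quad\text{for }\lambda>1.
\end{equation}

A finite set $\Pi$ is \emph{$\ell$-separated} if its points are at least $\ell\ge1$ apart. We associate with it
\[
W=\sum_{p\in\Pi}U_p,\qquad d(x)=\operatorname{dist}(x,\Pi).
\]
A ball of radius $j\ell$, $j\ge1$, contains at most $Cj^N$ points of $\Pi$. Therefore
\begin{equation}\label{sum}
W(x)\le CU(t)\qquad\text{whenever }0\le t\le\min\{d(x),10\ell\},
\end{equation}
with $C$ independent of the number of points. Our ansatz is the pair $(W_1,W_2)$ associated with two sets $\Pi_1,\Pi_2$, whose distance functions are $d_1,d_2$.

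Except in the proof of Theorem \ref{main}(ii), we assume $a_1,b_2\ge1$ and put
\[
\alpha=a_1-1,\qquad\beta=b_2-1,\qquad P=b_1-\alpha,\qquad Q=a_2-\beta.
\]
Exchanging the components exchanges $(\alpha,a_2,P)$ with $(\beta,b_1,Q)$. So in Theorem \ref{main}(i) we may assume that one of the following holds:
\begin{itemize}
\item[(I)] $Q\le0$, and either $P>0$ or $b_1\ge a_2$;
\item[(II)] $P>Q>0$;
\item[(III)] $P=Q>0$.
\end{itemize}
The Lotka--Volterra and the variational couplings belong to (III).

Let $R_k$ be the rotation by $2\pi/k$ in the $(x_1,x_2)$-plane, and set
\[
s=\sin\tfrac\pi k,\qquad \e=(1,0,\dots,0),\qquad\n=(\cos\tfrac\pi k,\sin\tfrac\pi k,0,\dots,0).
\]
A function is \emph{symmetric} if it is invariant under $R_k$ and even in each of $x_2,\dots,x_N$.

\smallskip\noindent
\emph{The star} is used in cases (I) and (II). Here $\Pi_1$ is the $R_k$-orbit of $L\e$ and $\Pi_2=\{0\}$. The only parameter is $L$, and we put $\ell=2sL$.

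\smallskip\noindent
\emph{The wheel} is used in case (III) and for Theorem \ref{main2}. Given integers $m,k$, its parameters range in the box
\begin{equation}\label{box}
\sigma_0,\dots,\sigma_{m-1}\in[-1,1],\qquad\tau\in[-1,1],\qquad\ell\in[k^2,k^4].
\end{equation}
Set $\ell_0=\ell+\log(2s)+\sigma_0$, $\ell_j=\ell+\sigma_j$ for $1\le j<m$, and $\ell_m=\ell$. Define
\[
y_0=\frac{\ell_0}{2s}\,\e,\qquad y_j=y_{j-1}+\ell_j\e\quad(1\le j\le m),\qquad
z=\Big(|y_m|\cos\frac\pi k+\tau\ell^{2/3}\Big)\n.
\]
Then $\Pi_1$ is the union of the $R_k$-orbits of $y_0,\dots,y_m$, and $\Pi_2$ is the orbit of $z$. Thus $k$ spokes join an inner polygon of side $\ell_0$ to an outer polygon, and $z$ is near the midpoint of an outer edge.

\subsection{The balancing conditions}
Peaks of the same component attract each other. The attraction felt by $p\in\Pi$ is
\begin{equation}\label{attr}
\mathscr A_p=\sum_{q\in\Pi\setminus\{p\}}\Psi(|q-p|)\frac{q-p}{|q-p|},\qquad
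\Psi(t)=\int_{\R^N}U^\pp(x)\,\partial_1U(x-t\e)\,dx.
\end{equation}
By \eqref{asy} and dominated convergence, $\Psi(t)/U(t)\to\int U^\pp e^{x_1}>0$ as $t\to\infty$.

The following discussion only motivates the choice of parameters. In the star, the repulsion from the centre must compensate the attraction $2s\Psi(\ell)$. In the wheel, the spokes are in equilibrium when
\[
2s\Psi(\ell_0)=\Psi(\ell_1)=\dots=\Psi(\ell_m),
\]
which explains the definition of the $\ell_j$. At $y_m$ the attraction $\Psi(\ell)$ must be compensated by a repulsion of order $sU(\bar\ell)^a$. Here $\bar\ell=|z-y_m|$, while $a=1$ in case (III) and $a=\max\{a_2,b_1\}$ in Theorem \ref{main2}. So we need $a\bar\ell$ to be very close to $\ell$.

\begin{defi}
Let $a\in[1,2)$. A pair $(m,k)$ of positive integers is \emph{$a$-admissible} if
\[
0\le x_a-\frac mk\le\frac1{k^2},\qquad\text{where }x_a=\frac1\pi\Big(\frac1a-\frac12\Big).
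\]
\end{defi}

\begin{lm}\label{geom}
There are $a$-admissible pairs with $k$ arbitrarily large. For such pairs the following holds as $k\to\infty$, uniformly in the box \eqref{box}.
\begin{itemize}
\item[(a)] $\ell-C\ell k^{-2}-\frac a2\log k\le a\bar\ell\le\ell-c\,\ell k^{-2}+C\ell^{1/3}$. In particular $a\bar\ell/\ell\to1$.
\item[(b)] $\Pi_1$ is $(\ell-\log k)$-separated. Two of its points which are consecutive neither on a spoke nor on the inner polygon are at least $\ell+k$ apart. The set $\Pi_2$ is $(2-o(1))\bar\ell$-separated.
\item[(c)] The point $z$ is at distance $\bar\ell$ from $y_m$ and $R_ky_m$, and at distance at least $1.4\,\bar\ell$ from the other points of $\Pi_1$.
\end{itemize}
\end{lm}

\begin{proof}
If $x_a$ is rational, take $m/k=x_a$. Otherwise take the convergents of its continued fraction which lie below it. Put $\mu=\frac12+ms$. Since $m/k\to x_a>0$,
\[
\frac1a-\mu=\pi\Big(x_a-\frac mk\Big)+m\Big(\frac\pi k-s\Big)\in[ck^{-2},Ck^{-2}].
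\]
Now $s|y_m|=\mu\ell-\frac12\log k+\OO(1)$ and $\bar\ell^2=s^2|y_m|^2+\tau^2\ell^{4/3}$. This gives (a).

Points of the plane with moduli $t,t'$ and angle $\varphi$ between them have squared distance $(t-t')^2+4tt'\sin^2\frac\varphi2$. Hence the smallest of the distances in the second sentence of (b) is $|R_ky_1-y_1|=\ell_0+2s\ell_1\ge\ell+k$. The smallest of the other distances in (c) is $|z-y_{m-1}|=(1+o(1))(\ell^2+\bar\ell^2)^{1/2}$. The remaining assertions follow from $\ell_0\ge\ell-\log k$ and $2s|z|=(2+o(1))\bar\ell$.
\end{proof}

By (c), each of $p=y_m$ and $p=z$ has exactly two \emph{neighbours} $q$ in the other component, at distance $\bar\ell$. For both neighbours, the component of $(p-q)/\bar\ell$ along $p/|p|$ equals
\begin{equation}\label{omega}
\omega_1=\frac{s^2|y_m|-\tau\ell^{2/3}\cos\frac\pi k}{\bar\ell}\quad\text{if }p=y_m,\qquad
\omega_2=\frac{\tau\ell^{2/3}}{\bar\ell}\quad\text{if }p=z.
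\end{equation}

\section{The Ljapunov--Schmidt procedure}\label{s3}

Fix a radial function $0\le\zeta_0\in C_c^\infty(B_1)$ with $\int\zeta_0(\partial_1U)^2=1$. Let $Z=\zeta_0\nabla U$ and $Z_p=Z(\cdot-p)$. Given $\rho\ge1$, we call $(\Pi,V)$ a \emph{$\rho$-pair} if $\Pi\ne\emptyset$ is $\ell$-separated with $\ell\ge\rho$, and $V$ is a bounded continuous function with
\[
V\ge0\ \text{ in }\R^N,\qquad V\le1/\rho\ \text{ in }\{d\le\rho\}.
\]
No constant below depends on $\|V\|_\infty$ or on the cardinality of $\Pi$. We denote by $C_0$ the space of continuous functions vanishing at infinity.

\subsection{A linear problem}
Let $\mathscr L=-\Delta+1+V-\pp W^{\pp-1}$. By \eqref{elem} we can fix $\theta\in(0,\qq/4]$ such that $|\Delta W^{-\theta}|\le\frac14W^{-\theta}$ for every $\Pi$.

\begin{prop}\label{linear}
There are $\rho_0,C>0$ with the following property. For every $\rho$-pair with $\rho\ge\rho_0$ and every $g\in C_0$, there are unique $\phi\in C_0$ and $\cc_p\in\R^N$ such that
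\[
\mathscr L\phi=g+\sum_{p\in\Pi}\cc_p\cdot Z_p,\qquad\int\phi Z_p=0\quad\text{for all }p\in\Pi.
\]
For $\vartheta\in\{0,\theta\}$ they satisfy
\begin{equation}\label{apriori}
\|W^\vartheta\phi\|_\infty+\max_p|\cc_p|\le C\Big\|\frac{W^\vartheta g}{1+V}\Big\|_\infty.
\end{equation}
\end{prop}

\begin{proof}
Suppose \eqref{apriori} fails. Then along a sequence with $\rho\to\infty$ its left side equals $1$, while the norm on its right side tends to $0$. Pick any $p\in\Pi$ for each term of the sequence. Up to a subsequence, $\cc_p\to\cc$ and $\phi(p+\cdot)\to\Phi$ in $C^1_{loc}$, where
\[
-\Delta\Phi+\Phi-\pp U^{\pp-1}\Phi=\cc\cdot Z,\qquad|\Phi|\le U^{-\vartheta},\qquad\int\Phi Z=0.
\]
Testing with $\nabla U$ gives $\cc=0$. Since $\vartheta<\qq$, we have $\Phi=G*(\pp U^{\pp-1}\Phi)$, and this is bounded. Nondegeneracy and orthogonality give $\Phi=0$. Thus $\max_p|\cc_p|\to0$, and $\phi\to0$ uniformly on $\{d\le R\}$ for each $R$.

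Choose $R>1$ such that $\pp W^{\pp-1}\le\frac14$ in $\{d>R\}$. There $\mathscr LW^{-\vartheta}\ge\frac12(1+V)W^{-\vartheta}$. The maximum principle yields $\|W^\vartheta\phi\|_\infty\to0$, a contradiction.

After applying $(-\Delta+1+V)^{-1}$, the problem for $(\phi,(\cc_p))$ is a compact perturbation of the identity in $C_0\times(\R^N)^{\Pi}$. Existence follows from \eqref{apriori} and the Fredholm alternative.
\end{proof}

\subsection{The error size}
The error of the ansatz has an \emph{inner} part $\mathscr I=W^\pp-\sum_pU_p^\pp$ and an \emph{outer} part $VW$. Write $W'_p=W-U_p$ and
\[
\epsilon_\vartheta=e^{-(1+\qq)\ell/2}+\big\|\min\{V,1\}\,W^{1+\vartheta}\big\|_\infty,\qquad\vartheta\in\{0,\theta\}.
\]
By \eqref{sum}, every $\rho$-pair has $\epsilon_0\le C/\rho$.

\begin{lm}\label{error}
We have
\[
U_pW'_p\le Ce^{-\max\{\ell,|x-p|\}},\qquad0\le\mathscr I\le C\min\big\{e^{-(1+\qq)\ell/2},\,e^{-\qq\ell/2}W\big\}.
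\]
In particular $W^\vartheta|\mathscr I-VW|\le C\epsilon_\vartheta(1+V)$.
\end{lm}

\begin{proof}
For the first bound apply \eqref{sum} to $\Pi\setminus\{p\}$ with $t=(\ell-|x-p|)_+$. Next let $p$ be a point of $\Pi$ closest to $x$. Then $W'_p\le Ce^{-\ell/2}$, hence $WW'_p\le Ce^{-\ell}$. Also $0\le\mathscr I\le W^\pp-U_p^\pp\le CW^\qq W'_p$. Since $W'_p\le W$, the product $W^\qq W'_p$ is bounded both by $(WW'_p)^{(1+\qq)/2}$ and by $W(W'_p)^\qq$.
\end{proof}

\subsection{The nonlinear projected problem}

\begin{prop}\label{nonlinear}
There are $\eta_0>0$ and $\rho\ge1$ such that, for every $\rho$-pair, the problem
\begin{equation}\label{proj}
-\Delta u+u+Vu=h:=u_+^\pp+\sum_{p\in\Pi}\cc_p\cdot Z_p,\qquad\int(u-W)Z_p=0\quad(p\in\Pi)
\end{equation}
has a unique solution $u=S(\Pi,V)\in C_0$, $(\cc_p)_{p\in\Pi}$, with $\|u-W\|_\infty\le\eta_0$. It depends continuously on the points of $\Pi$ and on $V\in L^\infty$. Moreover:
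\begin{itemize}
\item[(a)] $\|W^\vartheta(u-W)\|_\infty+\max_p|\cc_p|\le C\epsilon_\vartheta$ for $\vartheta\in\{0,\theta\}$;
\item[(b)] $0<u\le CW$ and $h\ge0$ in $\R^N$; $u,h\ge c$ in $\{d\le1\}$; and $u\le1$ in $\{d\ge\rho\}$;
\item[(c)] $|h-\sum_pU_p^\pp|\le C\epsilon_0^{\qq/2}W$.
\end{itemize}
\end{prop}

\begin{proof}
For $\phi=u-W$ the equation reads
\begin{equation}\label{phi}
\mathscr L\phi=\mathscr I-VW+\mathscr Q(\phi)+\sum_p\cc_p\cdot Z_p,\qquad
\mathscr Q(\phi)=(W+\phi)_+^\pp-W^\pp-\pp W^{\pp-1}\phi.
\end{equation}
If $|\phi|,|\phi'|\le\eta_0\le1$, then $|\mathscr Q(\phi)-\mathscr Q(\phi')|\le C\eta_0^\qq|\phi-\phi'|$ pointwise. Take $\eta_0$ small and then $\rho$ large. Proposition \ref{linear}, Lemma \ref{error} and the contraction principle give existence and uniqueness. They also give (a), because the contribution of $\mathscr Q$ is absorbed in either norm.

For $\rho$ large, (a) gives $u,h\ge c$ in $\{d\le1\}$ and $u\le1$ in $\{d\ge\rho\}$. Hence $h\ge0$, and $u>0$ by the maximum principle. Fix $\lambda\in(1/\pp,1)$. For $R$ and $\rho$ large we have $u^{\pp-1}\le1-\lambda^2$ in $\{d>R\}$, so comparison gives $u\le C\sum_pe^{-\lambda|x-p|}\le C(1+d)^Ne^{-\lambda d}$. Thus $h\le C\sum_pe^{-\lambda'|x-p|}$ for some $\lambda'>1$, and $u\le G*h\le CW$ by \eqref{conv}. This proves (b).

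Since $|\phi|\le CW$, we get $|u^\pp-W^\pp|\le CW^\qq|\phi|\le CW|\phi|^\qq$. Then (c) follows from (a), Lemma \ref{error} and $e^{-\ell}\le\epsilon_0$. Continuity follows from (b), local elliptic estimates and uniqueness.
\end{proof}

From now on $\rho$ is fixed. We return to the system. For $u_1,u_2\ge0$ put
\[
V_1=\Lambda u_1^\alpha u_2^{a_2},\qquad V_2=\Lambda u_1^{b_1}u_2^\beta,\qquad
\widehat V_i=\chi_i\min\{V_i,1/\rho\}+(1-\chi_i)V_i,
\]
with the convention $0^0=1$. Here $\chi_i=\min\{1,(\rho+1-d_i)_+\}$, with one exception: \emph{for the star in case} (I) \emph{we take} $\chi_2\equiv1$.

\begin{defi}
A \emph{projected solution} for a configuration $(\Pi_1,\Pi_2)$ is a symmetric pair $(u_1,u_2)$ with $u_i=S(\Pi_i,\widehat V_i)$ for $i=1,2$.
\end{defi}

A projected solution is positive, and of class $C^2\cap H^1$ by elliptic regularity. It solves \eqref{sys} if $\widehat V_i=V_i$ for $i=1,2$ and all the multipliers $\cc_p$ vanish. By Proposition \ref{nonlinear}(b),
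\begin{equation}\label{ineq}
\Delta u_i\le u_i+V_iu_i\ \text{ in }\R^N,\qquad\Delta u_i\ge V_iu_i\ \text{ in }\{\chi_i=0\}.
\end{equation}
By uniqueness, $S$ preserves the symmetries. Hence in both configurations $\cc_p$ is parallel to $p$ for $p\neq0$, and $\cc_0=0$ in the star.

\begin{lm}\label{miranda}
Fix $\Lambda$, and let the parameters $\mathbf x=(\mathbf x_1,\dots,\mathbf x_n)$ of a star or of a wheel range in a compact box $\mathcal B$ on which $\Pi_1,\Pi_2$ are $\rho$-separated. Let $F_1,\dots,F_n$ be linear functions of the multipliers. Suppose that every projected solution has $F_j<0$ when $\mathbf x_j$ is minimal, and $F_j>0$ when $\mathbf x_j$ is maximal. Then $F_1=\dots=F_n=0$ for some $\mathbf x\in\mathcal B$ and some projected solution.
\end{lm}

\begin{proof}
Let $M$ be a uniform bound for the functions $S(\Pi,V)$. Let $\mathcal K$ be the closed convex set of symmetric pairs in $C_0\times C_0$ with $0\le u_i\le M$. On $\mathcal B\times\mathcal K$ consider
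\[
(\mathbf x,u_1,u_2)\mapsto\big(\pi_{\mathcal B}(\mathbf x-F),\ S(\Pi_1,\widehat V_1),\ S(\Pi_2,\widehat V_2)\big).
\]
Here $\pi_{\mathcal B}$ is the nearest point projection, and $F=(F_j)$ is computed from the multipliers of the two scalar problems. This is a continuous self-map. Its range is relatively compact, because the $\widehat V_i$ are uniformly bounded for fixed $\Lambda$ and $S(\Pi_i,\widehat V_i)\le CW_i$. Schauder's theorem gives a fixed point, which is a projected solution. The sign conditions exclude $\mathbf x\in\partial\mathcal B$, so $F=0$.
\end{proof}

\section{The reduced problem}\label{s4}

We shall see that $\cc_p$ is, up to a remainder, the sum of the attraction $\mathscr A_p$ and of the repulsion
\[
\mathscr O_p=\int_{\R^N}Vu\,\nabla U_p.
\]

\subsection{The outer error}
We first bound the density $Vu$ without using the size of $V$.

\begin{lm}\label{mass}
Let $u=S(\Pi,V)$ and $p\in\Pi$.
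\begin{itemize}
\item[(a)] For every measurable set $\Sigma$ we have $\int_\Sigma VuU_p\le C\int_{\Sigma+B_1}WU_p$.
\item[(b)] There is $c_*>0$ such that, if $u\le c_*U(y-p)$ in some ball $B(y,1)$, then $\int_{\R^N}VuU_p\ge c\,U(y-p)^2$.
\end{itemize}
\end{lm}

\begin{proof}
Testing \eqref{proj} with a cut-off function gives $\int_{B(x,1)}Vu\le CW(x)$. Multiply by $U_p(x)$ and integrate over $\Sigma+B_1$ to get (a).

For (b), test \eqref{proj} with $T=G*\mathbf 1_{B(y,1)}$, which is comparable with $U_y$. Since $h\ge c\mathbf 1_{B(p,1)}$,
\[
\int_{B(y,1)}u+\int VuT=\int hT\ge c\,U(y-p).
\]
For $c_*$ small this gives $\int VuU_y\ge c\,U(y-p)$. Finally $U_p\ge c\,U(y-p)U_y$ by \eqref{elem}.
\end{proof}

Next we find where $V_iu_i$ can be significant. In the rest of this subsection $P,Q>0$, in either order. Set
\[
D=a_2b_1-\alpha\beta,\qquad\kappa=\frac{P-Q}{D+2Q},\qquad\nu=\frac{D+2P}{D+2Q},\qquad
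\w(t)=(\Lambda^Qt^D)^{-\frac1{D+2Q}}.
\]
Note that $D=a_2P+\alpha Q=b_1Q+\beta P>0$. The next lemma says that a first component of size $t$ expels a second component of size below $\Lambda^{-\kappa}t^\nu$. The number $\w(t)$ plays the role of the width of the interface.

\begin{lm}\label{invasion}
For every $R\ge1$ there are $c_R,C_R>0$ with the following property. Let $u,v\in C^2(\overline B_{R+2})$ be positive, with
\[
\Delta u\le u+\Lambda u^{1+\alpha}v^{a_2},\qquad\Delta v\ge\Lambda u^{b_1}v^{1+\beta}.
\]
Assume that $u\ge t>0$ in $B_1$, that $v\le c_R\Lambda^{-\kappa}t^\nu$ in $B_{R+2}$, and that $\w(t)\le c_R$. Then
\[
v\le C_R\,\w(t)\Lambda^{-\kappa}t^\nu\quad\text{and}\quad\Lambda t^\alpha v^{a_2}\le C_R\,\w(t)^P\qquad\text{in }\overline B_R.
\]
\end{lm}

\begin{proof}
In this proof constants may depend on $R$.

\emph{Scaling.} Write $\w=\w(t)$, $\zeta=\Lambda^{-\kappa}t^\nu$, $n_1=\alpha+a_2+2$ and $n_2=\beta+b_1+2$. The two expressions for $D$ noted above give
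\begin{equation}\label{scal}
\Lambda t^\alpha\zeta^{a_2}\w^{n_1}=1=\Lambda t^{b_1}\zeta^\beta\w^{n_2}.
\end{equation}
So $\tilde u=u/t$ and $\tilde v=v/(c_R\zeta)\le1$ satisfy
\[
\Delta\tilde u\le\tilde u+K_1\tilde u^{1+\alpha}\tilde v^{a_2},\qquad
\Delta\tilde v\ge K_2\tilde u^{b_1}\tilde v^{1+\beta},\qquad
K_1=c_R^{a_2}\w^{-n_1},\quad K_2=c_R^\beta\w^{-n_2}.
\]
Since $a_2n_2-\beta n_1=D+2Q>0$, we can fix $\lambda$ with $\beta/n_2<\lambda<a_2/n_1<1$. Put $\eta=c_R^{-\lambda}\w\le c_R^{1-\lambda}$. By taking $c_R$ small we make
\begin{equation}\label{small}
\eta,\qquad K_1\eta^{n_1}=c_R^{a_2-\lambda n_1},\qquad(K_2\eta^{n_2})^{-1}=c_R^{\lambda n_2-\beta}
\end{equation}
as small as we wish.

\emph{Barriers.} Let $\gamma=(b_1+2)/a_2$ and
\[
g(\xi)=\int_0^{\xi_+}\big(2-(1+\xi')^{-P}\big)\,d\xi',\qquad
f(\xi)=\begin{cases}\xi^{-\gamma}&\text{if }\xi\ge1,\\1+\gamma(1-\xi)&\text{if }\xi\le1.\end{cases}
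\]
Then $\xi_+\le g\le2\xi_+$, and $f$ is decreasing and of class $C^{1,1}$. Since $1+\alpha-\gamma a_2=-1-P$ and $\gamma\beta\le b_1+2$,
\begin{equation}\label{prof}
g^{1+\alpha}f^{a_2}\le Cg''\ \text{ for }\xi>0,\qquad f''\le Cg^{b_1}f^{1+\beta}\ \text{ for }\xi>1.
\end{equation}
The radial function $H=e^{-(2N+1)|x|^2}$ satisfies $\Delta H\ge2H$ for $|x|\ge\frac12$. For $\varrho\in[1,R+1]$ set
\[
\xi=\frac{H(x)-H(\varrho)}\eta,\qquad\underline u_\varrho=\frac\eta2\,g(\xi),\qquad\overline v_\varrho=K\eta f(\xi),
\]
where $K\gamma\,(H(R+1)-H(R+2))=1$. Then $\underline u_\varrho\le(H-H(\varrho))_+<1$, and $\overline v_\varrho\ge1$ on $\partial B_{R+2}$. By \eqref{small} and \eqref{prof},
\begin{equation}\label{sub}
\Delta\underline u_\varrho\ge H+\frac c\eta\,g''(\xi)>\underline u_\varrho+K_1\underline u_\varrho^{1+\alpha}\overline v_\varrho^{a_2}\qquad\text{for }1\le|x|<\varrho.
\end{equation}
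Where $\xi<1$ we have $|x|>\frac12$, because $\eta$ is small, and so $\Delta\overline v_\varrho=-K\gamma\Delta H\le0$. Where $\xi>1$ we have $|f'|\le\xi f''\le f''/\eta$, and so $\Delta\overline v_\varrho\le Cf''/\eta$. Using \eqref{small} and \eqref{prof} again,
\begin{equation}\label{super}
\Delta\overline v_\varrho\le K_2\underline u_\varrho^{b_1}\overline v_\varrho^{1+\beta}\qquad\text{a.e. in }B_{R+2}.
\end{equation}

\emph{Sliding.} If $\tilde u\ge\underline u_\varrho$, then \eqref{super} shows that $\tilde v-\overline v_\varrho$ is subharmonic where it is positive. Hence $\tilde v\le\overline v_\varrho$.

We have $\tilde u>\underline u_1$ in $\overline B_{R+2}$. Suppose there is a first $\varrho\le R+1$ for which $\underline u_\varrho$ touches $\tilde u$, at a point $x$. Then $1<|x|<\varrho$, and at $x$
\[
\Delta\underline u_\varrho\le\Delta\tilde u\le\underline u_\varrho+K_1\underline u_\varrho^{1+\alpha}\overline v_\varrho^{a_2}.
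\]
This contradicts \eqref{sub}. Therefore $\tilde u>\underline u_{R+1}$ and $\tilde v\le\overline v_{R+1}$. In $\overline B_R$ we have $\xi\ge c/\eta$, so $v\le C\w^{1+\gamma}\zeta$ there. Both conclusions follow from this and \eqref{scal}, because $(1+\gamma)a_2-n_1=P$.
\end{proof}

To iterate this lemma over long distances we need the following bound, which is proved in the Appendix.

\begin{lm}\label{green}
For every $M\ge1$ there are $R_0,c>0$ with the following property. Let $E$ be open and convex, with $B_r\subset E\subset B_{Mr}$ and $r\ge1$. Let $0\le u\in C^2(\overline E)$ satisfy $\Delta u\le(1+\frac1r)u$ in $E$ and $u\ge1$ in $B_1$. Then $u(x)\ge c\,U(x)$ whenever $B(x,R_0)\subset E$.
\end{lm}

\begin{prop}\label{territory}
For every $M\ge1$ there are $c_M,C_M>0$ with the following property. Let $(u_1,u_2)$ be a projected solution and $p\in\Pi_1$. Let $E$ be open and convex, with $B(p,r)\subset E\subset B(p,Mr)$ and $r\ge1$. Put $\w=\w(U(Mr))$ and $\Gamma=\sup_E(W_1/U_p)^\alpha$. If
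\[
W_2\le c_M\min\{1,\Lambda^{-\kappa}U_p^\nu\}\ \text{ in }E\qquad\text{and}\qquad r\,\Gamma\,\w^P\le c_M,
\]
then
\[
V_1\le C_M\Gamma\,\w^P\quad\text{and}\quad u_2\le C_M\,\w\,\Lambda^{-\kappa}U_p^\nu\qquad\text{in }E.
\]
The same holds with the components exchanged, in which case $(\alpha,P,Q,\kappa,\nu)$ is replaced by $(\beta,Q,P,-\kappa/\nu,1/\nu)$, also in the definition of $\w(t)$.
\end{prop}

\begin{proof}
Let $E_\lambda=p+\lambda(E-p)$ for $0<\lambda\le1$, and let $R=M(R_0+1)$. We claim that the conclusions hold in $\overline E_\lambda$ if either $\lambda r\le R_0+1$, or $V_1\le1/r$ in $E_\lambda$.

Let $x\in\overline E_\lambda$. If $\lambda r\le R_0+1$, put $x'=p$. Otherwise put $x'=x+\frac{R_0+1}{\lambda r}(p-x)$, so that $B(x',R_0+1)\subset E_\lambda$ by convexity. In both cases $|x-x'|\le R$ and
\[
u_1\ge t:=c\,U_p(x)\quad\text{in }B(x',1),
\]
where $c$ depends on $M$. This follows from Proposition \ref{nonlinear}(b) in the first case, and from \eqref{ineq} and Lemma \ref{green} in the second.

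In $B(x',R+2)$ both $u_2$ and $W_2$ are at most $CW_2(x)$, with $C$ depending on $M$. If $c_M$ is small, it follows that $d_2>\rho+1$ and $u_2\le c_R\Lambda^{-\kappa}t^\nu$ in that ball. Also $\w(t)\le C\w\le c_R$. By \eqref{ineq}, Lemma \ref{invasion} applies around $x'$. Since $u_1(x)^\alpha\le C\Gamma t^\alpha$, it proves the claim.

For $c_M$ small the claim gives $V_1\le\frac1{2r}$ in $\overline E_\lambda$. By continuity of $V_1$, the largest $\lambda\le 1$ such that $V_1\le1/r$ in $E_\lambda$ is therefore $\lambda=1$.
\end{proof}

\subsection{The inner error}

\begin{lm}\label{expansion}
For every $\rho$-pair and every $p\in\Pi$,
\[
\cc_p=\mathscr A_p+\mathscr O_p+\OO\big(e^{-(1+\delta)\ell}+\epsilon_\theta^2\big).
\]
\end{lm}

\begin{proof}
Test \eqref{phi} with $\nabla U_p$ to obtain
\[
\cc_p+\sum_{q\ne p}\int(\cc_q\cdot Z_q)\nabla U_p
=\mathscr O_p-\int\mathscr I\,\nabla U_p-\int\big[\mathscr Q(\phi)+\pp(W^{\pp-1}-U_p^{\pp-1})\phi\big]\nabla U_p.
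\]
The sum on the left is $\OO(\epsilon_\theta e^{-\ell})=\OO(\epsilon_\theta^2)$. Since $|\phi|\le CW$, we have $|\mathscr Q(\phi)|\le CW^{\qq-1}\phi^2$. Hence $|\mathscr Q(\phi)|U_p\le C\epsilon_\theta^2U_p^{\qq-2\theta}$, whose integral is $\OO(\epsilon_\theta^2)$. Next, $W^{\pp-1}-U_p^{\pp-1}\le CW^{\qq-1}W'_p$ and $W^2\ge U_pW'_p$. By Lemma \ref{error},
\[
\int(W^{\pp-1}-U_p^{\pp-1})|\phi|U_p\le C\epsilon_\theta\int(U_pW'_p)^{\frac{1+\qq-\theta}2}\le C\big(\epsilon_\theta^2+e^{-(1+\delta)\ell}\big).
\]
Finally write
\[
\mathscr I=\pp U_p^{\pp-1}W'_p+\big[W^\pp-U_p^\pp-(W'_p)^\pp-\pp U_p^{\pp-1}W'_p\big]+\Big[(W'_p)^\pp-\sum_{q\ne p}U_q^\pp\Big].
\]
Considering separately $W'_p\le U_p$ and $W'_p\ge U_p$, we see that $U_p$ times the first bracket is $\OO((U_pW'_p)^{1+\qq/2})$. The second bracket is $\OO(e^{-\qq\ell/2}W'_p)$, by Lemma \ref{error} applied to $\Pi\setminus\{p\}$. So both brackets contribute $\OO(e^{-(1+\delta)\ell})$. An integration by parts gives
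\[
-\int\pp U_p^{\pp-1}W'_p\nabla U_p=\sum_{q\ne p}\int U_p^\pp\,\nabla U_q=\mathscr A_p.\qedhere
\]
\end{proof}

\section{Proof of the main theorems completed}\label{s5}

\subsection{Solving the reduced problem for the star}

\begin{prop}\label{star}
Assume {\rm(I)} or {\rm(II)}, and fix $k\ge7$ with $2\sin\frac\pi k<a':=\min\{1,a_2\}$. For all large $\Lambda$ there are a star and a positive solution of \eqref{sys} such that $L\to\infty$ and $\|u_i-W_i\|_\infty\to0$ as $\Lambda\to\infty$.
\end{prop}

\begin{proof}
Here constants may depend on $k$. Put $p=L\e$, $F=\cc_p\cdot\e$ and $r=\sqrt{\log\Lambda}$. In each case we shall define $L_0$, comparable with $\log\Lambda$, and prove two facts about projected solutions as $\Lambda\to\infty$:
\begin{itemize}
\item[(S1)] for every $R$ and $i=1,2$, $V_i\to0$ on $\{d_i\le R\}$, uniformly for $L\ge L_0$, and $\widehat V_i=V_i$ in $\R^N$;
\item[(S2)] $F>0$ when $L=L_0$.
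\end{itemize}

These facts suffice. Indeed, fix a large $\Lambda$ and let $L\to\infty$. From $V_1\le C\Lambda U^{a_2}$ we get
\[
|\mathscr O_p|+\|V_1W_1\|_\infty\le\Lambda e^{-(a'-o(1))L}=o(\Psi(\ell)),
\]
because $\ell=2sL$ and $2s<a'$. Moreover $\mathscr A_p\cdot\e\le-2s\Psi(\ell)$. By Lemma \ref{expansion} there is $L_1>L_0$ such that every projected solution with $L=L_1$ has $F<0$. Lemma \ref{miranda}, applied to $-F$ on $[L_0,L_1]$, gives a projected solution whose multipliers vanish. By (S1) it solves \eqref{sys}, and $\epsilon_0\to0$ for both components. Proposition \ref{nonlinear}(a) then gives $\|u_i-W_i\|_\infty\to0$.

\medskip\noindent
\emph{Case} (I). Define $L_0$ by $\Lambda U(L_0)^{a_2}=e^{-r}$, and let $L\ge L_0$. Since $\log U$ is Lipschitz and $\beta\ge a_2$,
\begin{equation}\label{near}
V_1+V_2\le C\Lambda U^{a_2}\le Ce^{-r+Cd_1},\qquad V_2\le C\Lambda u_1^{b_1}u_2^{a_2}.
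\end{equation}
We claim that
\begin{equation}\label{V2}
V_2\le Ce^{-\delta r}\quad\text{in }\R^N.
\end{equation}
If $b_1\ge a_2$, this follows from $u_1u_2\le CU(L)$, see \eqref{elem}. If $P>0$, fix $\alpha'\in(\alpha,b_1)$. Since $\chi_2\equiv1$, we have $|\Delta u_2|\le Cu_2$, so $u_2$ satisfies Harnack's inequality on unit balls. If $d_1(x)\ge\rho+2$, then \eqref{ineq} and $u_1\le1$ give
\[
\Delta u_1\ge c\Lambda u_2(x)^{a_2}u_1^{1+\alpha'}\quad\text{in }B(x,1).
\]
The Keller--Osserman estimate \cite{Ke,Os} states that a non-negative solution of $\Delta w\ge Kw^{1+\alpha'}$ in $B(x,1)$ satisfies $Kw(x)^{\alpha'}\le C(N,\alpha')$. Hence $V_2(x)\le CW_1(x)^{b_1-\alpha'}$. Use this bound where $d_1\ge cr$, and \eqref{near} where $d_1\le cr$, with $c$ small. This proves \eqref{V2}. Now (S1) follows from \eqref{near} and \eqref{V2}.

Let $L=L_0$. By \eqref{V2} and Proposition \ref{nonlinear}(c), $|(-\Delta+1)(u_2-U)|\le Ce^{-\delta r}U$. Since $L\le Cr^2$, \eqref{conv} gives $|u_2-U|+|\nabla u_2-\nabla U|=o(1)U$ in $B_{2L}$. In particular
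\[
u_2\ge\tfrac12U\quad\text{and}\quad\partial_1u_2\le-\tfrac14u_2\qquad\text{in }B(p,\ell/2).
\]
Let $0\le\zeta\le1$ be a cut-off function equal to $1$ in $B(p,\ell/4)$ and supported in $B(p,\ell/4+1)$, with $|\nabla\zeta|\le2$. Multiplying the equation of $u_1$ by $\zeta\partial_1u_1$ and integrating by parts, we get
\[
F\int(Z_p\cdot\e)\,\partial_1u_1=-\frac\Lambda{a_1+1}\int\zeta u_1^{a_1+1}\partial_1(u_2^{a_2})
+\OO\Big(\int|\nabla\zeta|\big(|\nabla u_1|^2+u_1^2+V_1u_1^2\big)\Big).
\]
The integral on the left tends to $1$, as another integration by parts shows. The first term on the right is at least $c\Lambda U(L)^{a_2}=ce^{-r}$. Near the support of $\nabla\zeta$ we have $\Delta u_1\ge V_1u_1$ and $u_1\le Ce^{-\ell/4}$. So by Caccioppoli's inequality the remainder is $\OO(\ell^Ne^{-\ell/2})=o(e^{-r})$. This proves (S2).

\medskip\noindent
\emph{Case} (II). Now $\kappa>0$ and $\nu>1$. Put $L_0=\kappa\log\Lambda+(1+\nu)r$, and fix $\eta>0$ so small that
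\begin{equation}\label{eta}
(1-\eta)\min\Big\{1+\theta,\ \frac{\nu+1}{\nu+1/2}\Big\}\ge1+2\eta.
\end{equation}
Let $L\ge L_0$. The ellipsoid
\[
E=\{p+y:\ \nu|y|-y\cdot\e<(1+\nu)(1-\eta)r\}
\]
contains $B(p,(1-\eta)r)$ and lies in the concentric ball which is $\frac{\nu+1}{\nu-1}$ times larger. For $p+y\in E$,
\[
W_2(p+y)\le Ce^{-L-y\cdot\e}\le C\Lambda^{-\kappa}e^{-\nu|y|-\eta r}=o(1)\Lambda^{-\kappa}U(y)^\nu.
\]
Proposition \ref{territory} applies, with $\w\le\Lambda^{-\delta}$ and $\Gamma\le e^{Cr}=\Lambda^{o(1)}$. It gives
\begin{equation}\label{E1}
V_1\le\Lambda^{-\delta}\quad\text{in }E.
\end{equation}
Next let $E'=B(0,L_0-(1+\eta)r)$. For $x\in E'$ put $t=L_0-|x|>(1+\eta)r$. Then
\[
W_1(x)\le Ce^{-t}=o(1),\qquad
\frac{W_1(x)}{(\Lambda^\kappa U(x))^{1/\nu}}\le r^Ce^{-\frac{1+\nu}\nu(t-r)}=o(1).
\]
Moreover $\Lambda^PU(L_0)^D=\Lambda^{P-\kappa D+o(1)}\ge\Lambda^Q$. So Proposition \ref{territory} applies to $E'$ with the components exchanged and $\Gamma=1$. It gives
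\begin{equation}\label{E2}
V_2\le\Lambda^{-\delta}\quad\text{and}\quad u_1\le\Lambda^{-\delta}(\Lambda^\kappa U)^{1/\nu}\qquad\text{in }E'.
\end{equation}
By symmetry, \eqref{E1} and \eqref{E2} prove (S1).

Let $L=L_0$. By \eqref{E2}, $u_1\le C\Lambda^{-\delta}$ in the unit ball centred at $p-((1+\eta)r+1)\e$. Lemma \ref{mass}(b) yields
\[
\int V_1u_1U_p\ge r^{-C}e^{-2(1+\eta)r}.
\]
Consider the cone $\mathcal C=\{p+y:\ y\cdot\e\le-|y|/2\}$. In $\mathcal C\setminus E$ we have $\partial_1U_p\ge\frac13U_p$. Outside $\mathcal C\cup E$ we have $|x-p|\ge(1+2\eta)r$, by \eqref{eta}. Hence \eqref{E1} and Lemmas \ref{mass}(a) and \ref{error} show that the integral of $V_1u_1U_p$ over the complement of $\mathcal C\setminus E$ is $\OO(e^{-2(1+2\eta)r})$. By \eqref{eta} and \eqref{E1}, also $\epsilon_\theta^2=\OO(e^{-2(1+2\eta)r})$ for the first component. Finally $\mathscr A_p=\OO(e^{-\ell})$, with $\ell\ge cr^2$. Lemma \ref{expansion} gives
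\[
F\ge\tfrac13r^{-C}e^{-2(1+\eta)r}-Ce^{-2(1+2\eta)r}>0,
\]
which is (S2).
\end{proof}

\subsection{Solving the reduced problem for the wheel}
Let $(m,k)$ be $a$-admissible, with $k$ large. In this subsection the constants $C,c,\delta$ do not depend on $k$. The results of Sections \ref{s3} and \ref{s4} are applied with the separations given by Lemma \ref{geom}(b). We shall prove that all projected solutions in the box \eqref{box} satisfy
\begin{align}
&\widehat V_i=V_i,\qquad\|u_i-W_i\|_\infty\le e^{-\delta\ell}\qquad(i=1,2),\label{W0}\\
&\cc_{y_j}-\mathscr A_{y_j}=\OO(e^{-(1+\delta)\ell})\qquad(0\le j<m),\label{W1}\\
&(\cc_{y_m}-\mathscr A_{y_m})\cdot\e=\mathfrak m_1\big(\omega_1+\OO(\ell^{-3/8})\big),\qquad
\ell^{-C}e^{-a\bar\ell}\le\mathfrak m_1\le CU(\bar\ell)^a,\label{W2}\\
&\cc_z\cdot\n=\mathfrak m_2\big(\omega_2+\OO(\ell^{-3/8})\big),\qquad\mathfrak m_2>0,\label{W3}
\end{align}
with $\omega_i$ as in \eqref{omega} and suitable numbers $\mathfrak m_i$ depending on the solution.

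\begin{lm}\label{wheel}
If $k$ is large and \eqref{W0}--\eqref{W3} hold for all projected solutions, then one of them solves \eqref{sys}.
\end{lm}

\begin{proof}
We associate a function of the multipliers with each parameter in \eqref{box}.

With $\sigma_j$ we associate $F_j=\sum_{i=j}^{m-1}\cc_{y_i}\cdot\e$. By Lemma \ref{geom}(b) and \eqref{sum}, non-consecutive points contribute $\OO(e^{-k}\Psi(\ell))$ to each $\mathscr A_{y_i}$. The other contributions telescope, to $\Psi(\ell)-\Psi(\ell_j)$ if $j\ge1$ and to $\Psi(\ell)-2s\Psi(\ell_0)$ if $j=0$. Since $m\le k$, in both cases \eqref{W1} gives
\[
F_j=\Psi(\ell)\big(1-e^{-\sigma_j}+o(1)\big).
\]
This has the sign of $\sigma_j$ when $\sigma_j=\pm1$.

With $\tau$ we associate $\cc_z\cdot\n$. When $\tau=\pm1$ we have $|\omega_2|\ge c\,\ell^{-1/3}\gg\ell^{-3/8}$. By \eqref{W3}, $\cc_z\cdot\n$ then has the sign of $\tau$.

With $\ell$ we associate
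\[
\cc_{y_m}\cdot\e=-(1+o(1))\Psi(\ell)+\mathfrak m_1\big(\omega_1+\OO(\ell^{-3/8})\big).
\]
If $\ell=k^2$, the last bracket is $\OO(k^{-2/3})$. By Lemma \ref{geom}(a),
\[
\mathfrak m_1\le CU(\bar\ell)^a\le Ck^{\frac a2-(N-1)(a-1)}U(\ell)\le Ck^{1/2}\Psi(\ell),
\]
so $\cc_{y_m}\cdot\e<0$. If $\ell=k^4$, the bracket equals $(\pi+o(1))/k$. Lemma \ref{geom}(a) now gives $\mathfrak m_1\ge e^{-\ell+ck^2}$, so $\cc_{y_m}\cdot\e>0$.

By Lemma \ref{miranda}, these $m+2$ functions vanish at some projected solution. Then all its multipliers vanish, and it solves \eqref{sys} by \eqref{W0}.
\end{proof}

We verify \eqref{W0}--\eqref{W3} first under strong competition. There the repulsion is concentrated half-way between neighbours.

\begin{lm}\label{strong}
Assume {\rm(III)} and let $a=1$. For each admissible pair with $k$ large there is $\Lambda_k$ such that \eqref{W0}--\eqref{W3} hold for all $\Lambda>\Lambda_k$, with constants independent of $k$ and $\Lambda$.
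\end{lm}

\begin{proof}
Here $\kappa=0$ and $\nu=1$. Let $\{i,j\}=\{1,2\}$, $p\in\Pi_i$, and
\[
E=\{x\in B(p,2\ell):\ |x-p|+K<|x-q|\ \text{ for all }q\in\Pi_j\},
\]
with $K>0$ to be fixed. After squaring, each constraint says that $2K|x-p|$ is smaller than an affine function of $x$. So $E$ is convex, and it contains $B(p,\ell/3)$ for $k$ large. By \eqref{sum}, $W_j\le Ce^{-K}U_p$ in $E$. Fix $K$, independently of $k$, so that the first hypothesis of Proposition \ref{territory} holds with $M=6$. For fixed $k$ the second one holds when $\Lambda$ is large. We conclude that, as $\Lambda\to\infty$,
\begin{equation}\label{Om}
V_i\to0\ \text{ and }\ u_j\to0\quad\text{uniformly in }\Omega_i=\{d_i<2\ell,\ d_i+K<d_j\},
\end{equation}
and uniformly over all projected solutions in the box.

Since $d_1+d_2\ge\bar\ell$, outside $\Omega_i$ we have $d_i\ge(\bar\ell-K)/2$, and so $W_i\le Ce^{-\bar\ell/2}$. For $\Lambda$ large this gives \eqref{W0} and $\epsilon_\theta^2\le e^{-(1+\delta)\ell}$. Hence
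\begin{equation}\label{exp3}
\cc_p=\mathscr A_p+\mathscr O_p+\OO(e^{-(1+\delta)\ell}).
\end{equation}
By \eqref{Om} and Lemma \ref{mass}(a), for $\Lambda$ large and $0\le t\le\ell$,
\begin{equation}\label{tail}
\int_{\Omega_i\cup\{|x-p|\ge t\}}V_iu_iU_p\le C\ell^Ne^{-\bar\ell/2-t}.
\end{equation}
If $p\in\{y_0,\dots,y_{m-1}\}$, then $B(p,0.6\,\ell)\subset\Omega_1$ by Lemma \ref{geom}(c). So \eqref{exp3} and \eqref{tail} give \eqref{W1}.

Now let $p=y_m$ and $i=1$, or $p=z$ and $i=2$. Put
\[
\Sigma=B\big(p,\tfrac{\bar\ell}2+\ell^{1/4}\big)\setminus\Omega_i,\qquad\mathfrak m_i=\int_\Sigma V_iu_i|\nabla U_p|.
\]
Take $y$ on the segment from $p$ to a neighbour, with $|y-p|=\bar\ell/2+K+2$. Then $B(y,1)\subset\Omega_j$, so $u_i\to0$ there. Lemma \ref{mass}(b) and \eqref{tail} give
\begin{equation}\label{lowm}
\mathfrak m_i\ge\ell^{-C}e^{-\bar\ell},\qquad\int_{\R^N\setminus\Sigma}V_iu_iU_p\le\ell^Ce^{-\ell^{1/4}}\mathfrak m_i.
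\end{equation}
For $x\in\Sigma$ there is $q\in\Pi_j$ with $|x-q|\le|x-p|+K$. Then both $|x-p|$ and $|x-q|$ are at most $\bar\ell/2+2\ell^{1/4}$. So $q$ is a neighbour of $p$, and $|x-\frac{p+q}2|\le C\ell^{5/8}$. Consequently
\[
\frac{\nabla U_p(x)}{|\nabla U_p(x)|}=\frac{p-x}{|p-x|}=\frac{p-q}{\bar\ell}+\OO(\ell^{-3/8}).
\]
Together with \eqref{omega}, \eqref{exp3}, \eqref{lowm} and $\mathscr A_z=\OO(e^{-3\ell/2})$, this proves \eqref{W2} and \eqref{W3}, except for the upper bound on $\mathfrak m_1$.

For that bound let $p=y_m$. The set $\Sigma+B_1$ lies within $C\ell^{5/8}$ of the two midpoints $\frac{p+q}2$, where $p$ is the closest point of $\Pi_1$. So $W_1\le CU_p$ on it. Moreover $|x-q|\le|x-p|+K$ implies $(x-p)\cdot(q-p)/\bar\ell\ge\bar\ell/2-K$ for $x\in\Sigma$. With $t=\bar\ell/2-K-1$, Lemma \ref{mass}(a) and polar coordinates give
\[
\mathfrak m_1\le C\int_{\{x_1\ge t\}}U^2\le Ct^{1-N}e^{-2t}\int_0^\infty(2t\xi+\xi^2)^{\frac{N-1}2}e^{-2\xi}\,d\xi\le CU(\bar\ell).\qedhere
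\]
\end{proof}

When $\Lambda$ is fixed and $a_2,b_1<2$, the repulsion is concentrated near the peak itself.

\begin{lm}\label{fixed}
Let $b_1\le a_2$ and $a=a_2\in[1,2)$, and fix $\Lambda>0$. Then \eqref{W0}--\eqref{W3} hold for all admissible pairs with $k$ large, with constants depending on $\Lambda$.
\end{lm}

\begin{proof}
\emph{Step 1: localization.} Put $\gamma_1=a_2$ and $\gamma_2=b_1$, both in $(0,2)$, and let $\{i,j\}=\{1,2\}$. We have $V_i\le CW_j^{\gamma_i}$, and $W_1W_2\le Ce^{-\bar\ell}$ by \eqref{sum}. Hence $V_i\le e^{-\delta\ell}$ in $\{d_i\le\rho+1\}$, and $V_iW_i\le Ce^{-\min\{\gamma_i,1\}\bar\ell}$ everywhere. This gives \eqref{W0}. Since $2\min\{\gamma_i,1\}>\gamma_i$, Lemmas \ref{expansion} and \ref{geom} give
\begin{equation}\label{exp4}
\cc_p=\mathscr A_p+\mathscr O_p+\OO(e^{-(1+\delta)a_2\bar\ell})\quad(p\in\Pi_1),\qquad
\cc_z=\mathscr O_z+\OO(e^{-(1+\delta)b_1\bar\ell}).
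\end{equation}
For $p\in\Pi_i$ we have $U_pW_j\le CW_j(p)$ by \eqref{elem}. Therefore
\begin{equation}\label{loc}
V_iu_iU_p\le C(W_iW_j)^{\frac{\gamma_i}2}(U_pW_j)^{\frac{\gamma_i}2}U_p^{1-\frac{\gamma_i}2}
\le C\big(e^{-\bar\ell}W_j(p)\big)^{\frac{\gamma_i}2}U_p^{1-\frac{\gamma_i}2}.
\end{equation}
For $p=y_0,\dots,y_{m-1}$ we have $W_2(p)\le Ce^{-1.4\bar\ell}$, and \eqref{W1} follows. For $p=y_m$ or $p=z$, \eqref{loc} shows that the region $|x-p|\ge\ell^{1/4}$ contributes $\OO(e^{-\gamma_i\bar\ell-\delta\ell^{1/4}})$ to $\mathscr O_p$.

We now treat $p=y_m$. The argument does not use $a_2\ge1$ or $a_2\ge b_1$, and it applies to $p=z$ with the components exchanged. Use coordinates centred at $p$ whose first axis has the direction of $p$. The neighbours are then $\bar\ell\,(-\omega,\pm\sqrt{1-\omega^2},0,\dots,0)$, where $\omega=\omega_1\to0$ as $k\to\infty$. In $B^*=B(0,\ell^{1/4})$, by \eqref{W0} and \eqref{asy},
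\begin{equation}\label{inc}
u_1=U\big(1+\OO(e^{-\delta\ell})\big),\qquad W_2=U(\bar\ell)H_\omega\big(1+\OO(\ell^{-1/2})\big),
\end{equation}
where $H_\omega(x)=2e^{-\omega x_1}\cosh\big(\sqrt{1-\omega^2}\,x_2\big)$.

\smallskip
\emph{Step 2: the other component near $p$.} Let $V^\circ=\Lambda U^{b_1}$ if $b_2=1$, and $V^\circ=0$ if $b_2>1$. Let $\mathcal G$ be the Green operator of $-\Delta+1+V^\circ$, whose kernel lies between $0$ and $G(x-y)$. Define
\[
\Theta_\omega=H_\omega-\mathcal G(V^\circ H_\omega),\qquad\text{so that}\quad(-\Delta+1+V^\circ)\Theta_\omega=0.
\]
We have $\mathcal G(V^\circ H_\omega)/H_\omega\le(e^{|\cdot|}G)*V^\circ$, which tends to $0$ at infinity because $N\ge2$. So $\Theta_\omega\ge H_\omega/2$ outside a fixed ball. By the maximum principle, $cH_\omega\le\Theta_\omega\le H_\omega$ in $\R^N$. We claim that
\begin{equation}\label{scat}
u_2=U(\bar\ell)\,\Theta_\omega\big(1+\OO(\ell^{-1/2})\big)\quad\text{in }B^*.
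\end{equation}
Indeed, if $h_2$ is the right side of \eqref{proj} for $u_2$, then
\[
u_2=W_2-\mathcal G(V^\circ W_2)+\mathcal Gg,\qquad g=h_2-\sum_{q\in\Pi_2}U_q^\pp-(V_2-V^\circ)u_2.
\]
Let $Y$ be the union of the balls $B(p',\ell/4)$ with $p'\in\Pi_1\setminus\{p\}$. The function $V_2-V^\circ$ is bounded, and it is $\OO(e^{-\delta\ell})$ outside $Y$. For $b_2=1$ this follows from \eqref{W0}, and for $b_2>1$ from $W_1W_2\le Ce^{-\bar\ell}$. By Proposition \ref{nonlinear}(c),
\[
|g|\le Ce^{-\delta\ell}W_2+Ce^{-\bar\ell+\ell/4}\mathbf 1_Y.
\]
The distance from $B^*$ to $Y$ is at least $(\frac34-o(1))\ell$. Using \eqref{conv}, we get $\mathcal Gg=\OO(e^{-\bar\ell-\delta\ell})$ in $B^*$.

It remains to estimate $\mathcal G\big(V^\circ(W_2-U(\bar\ell)H_\omega)\big)$ at $x\in B^*$. By \eqref{inc}, integration over $B^*$ contributes $\OO(\ell^{-1/2})U(\bar\ell)H_\omega(x)$. For the complement, note that $U(x-y)W_2(y)\le CW_2(x)$ and $U(x-y)H_\omega(y)\le CH_\omega(x)$. Also $G/U$ is integrable in $B_1$ and bounded outside it, and $V^\circ$ decays exponentially. So the complement contributes $\OO(e^{-\delta\ell^{1/4}})U(\bar\ell)H_\omega(x)$. This proves \eqref{scat}.

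\smallskip
\emph{Step 3: the sign.} Since $a_2<a_1+1$ and $H_\omega\le2e^{|x|}$, Steps 1 and 2 give
\[
\mathscr O_p\cdot\e=U(\bar\ell)^{a_2}\big(J(\omega)+\OO(\ell^{-1/2})\big),\qquad
J(\omega)=\Lambda\int U^{a_1}\Theta_\omega^{a_2}\,\partial_1U.
\]
For $|\omega|\le\frac12$ we have $|\partial_\omega\Theta_\omega|\le C(1+|x|)H_\omega$, so $J$ is of class $C^1$. As $\Theta_0$ is even in $x_1$, $J(0)=0$. The function
\[
\Xi=-\partial_\omega\Theta_\omega\big|_{\omega=0}=x_1H_0-\mathcal G(V^\circ x_1H_0)
\]
is odd in $x_1$. It is not identically zero, since $\Xi/H_0-x_1$ is bounded.

We show that $\Xi\ge0$ in $\{x_1>0\}$. The function $x_1H_0-\mathcal G(V^\circ x_1H_0\mathbf 1_{B_R})$ is a supersolution of $-\Delta+1+V^\circ$ in that half-space. It vanishes on the boundary and has non-negative lower limit at infinity. Hence it is non-negative, and we let $R\to\infty$. It follows that
\[
J'(0)=-\Lambda a_2\int U^{a_1}\Theta_0^{a_2-1}\,\Xi\,\partial_1U>0.
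\]
By \eqref{exp4}, \eqref{W2} holds with $\mathfrak m_1=U(\bar\ell)^{a_2}J(\omega_1)/\omega_1$, where the quotient means $J'(0)$ if $\omega_1=0$. The same computation at $z$ gives \eqref{W3}, with $\mathfrak m_2$ comparable with $U(\bar\ell)^{b_1}$.
\end{proof}

\subsection{Conclusion}
Let $(u_1,u_2)$ be a positive $\varepsilon$-multi-peak solution with $\varepsilon$ small. The set $\{u_i>U(0)/2\}$ contains $\Pi_i$ and lies within a bounded distance of it. Hence the total number of peaks is determined by the solution and is invariant under congruence. If $\Pi_1$ has at least two points, this set for $i=1$ is not a union of concentric spheres, since $N\ge2$. So $u_1$ is not radial about any point. Neither is $u_2$, because the second equation of \eqref{sys} expresses $u_1$ in terms of $u_2$ and $\Delta u_2$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) In cases (I) and (II), apply Proposition \ref{star} to $n$ different large values of $k$. In case (III), apply Lemmas \ref{strong} and \ref{wheel} to $n$ admissible pairs with $k$ large and with different numbers $(m+2)k$ of peaks. Take $\Lambda_0$ larger than the $n$ resulting thresholds.

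(ii) Suppose $a_1<1$, the other case being symmetric, and let $q\in\Pi_2$. In $B(q,1)$ we have $u_1\le1$ and $u_2\ge c$, so $\Delta u_1\ge c\Lambda u_1^{a_1}$. The function $w=|x-q|^{2/(1-a_1)}$ satisfies $\Delta w=Cw^{a_1}$ and equals $1$ on $\partial B(q,1)$. For $\Lambda$ large, comparison gives $u_1\le w$. Hence $u_1(q)=0$, and the solution is not positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
After exchanging the components if necessary, $b_1\le a_2\in[1,2)$. By Lemmas \ref{fixed} and \ref{wheel}, every $a_2$-admissible pair with $k$ large gives a positive $\varepsilon$-multi-peak solution with $(m+2)k$ peaks. By Lemma \ref{geom} there are such pairs with $k$ arbitrarily large.
\end{proof}

\appendix
\section{Proof of Lemma \ref{green}}

We use the method of images. Let $B(x,R_0)\subset E$. We may assume $|x|>1$. Put $y=(1+R_0/|x|)x\in\overline E$. Let $T\subset\overline E$ be the convex hull of $y$ and of the cube $[-r/\sqrt N,r/\sqrt N]^N$. This polytope has at most $J=J(N)$ facets. They lie in hyperplanes $\{\xi\cdot n_j=t_j\}$, with outer unit normals $n_j$ and $r/\sqrt N\le t_j\le Mr$. Let $p_j=2t_jn_j\notin T$ be the mirror images of the origin.

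From $y\cdot n_j\le t_j$ we get $t_j-x\cdot n_j\ge t_jR_0/|y|\ge t_jR_0/(Mr)$. Since $|x-p_j|+|x|\le4Mr$,
\[
|x-p_j|-|x|=\frac{4t_j(t_j-x\cdot n_j)}{|x-p_j|+|x|}\ge\frac{R_0}{NM^2}.
\]
Let $\widetilde G(\xi)=G(\sqrt{1+1/r}\,\xi)$ and $w=\widetilde G-\sum_j\widetilde G(\cdot-p_j)$. Then $\Delta w=(1+\frac1r)w$ in $T\setminus\{0\}$. Moreover $w\le0$ on $\partial T$, and $w\le G(1)$ on $\partial B_1$. The maximum principle gives $G(1)u\ge w$ in $T\setminus B_1$. Since $e^tG(t)$ is decreasing,
\[
w(x)\ge\big(1-Je^{-R_0/(NM^2)}\big)\widetilde G(x)\ge\tfrac12\widetilde G(x)
\]
for $R_0$ large, depending only on $N$ and $M$. Finally $\widetilde G(x)\ge c\,U(x)$, because $(\sqrt{1+1/r}-1)|x|\le M$. \qed

\end{document}
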